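\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\car}{\mathbf 1}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\esp}[1]{\mathbf E\left[#1\right]}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lecx}{\le_{\mathrm{cx}}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}

\begin{document}
\title{Donsker's theorem in Wasserstein-1 distance by a one-step coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound of Coutin and Decreusefond on the
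Wasserstein-1 distance between a random walk in $\R^{d}$ and the Brownian
motion. After adding a noise, we compare one step of the walk with one
Gaussian step in the convex order, and we pass the same noise on from each
step to the next. Neither a projection nor a central limit theorem is needed.
The rate of convergence towards the Brownian local time follows.
\end{abstract}
\maketitle

\section{Motivations}
\label{sec:motiv}

Let $\mu$ and $\nu$ be probability measures with a finite first moment on a
separable Banach space $E$, and let $\Lip_{1}(E)$ be the set of real
$1$-Lipschitz functions on $E$. The Wasserstein-1 distance between $\mu$ and
$\nu$ is
\begin{equation*}
  \dist_{\mathrm{KR}}(\mu,\nu)=\sup_{f\in\Lip_{1}(E)}
  \left(\int_{E}f\dif\mu-\int_{E}f\dif\nu\right).
\end{equation*}
It is plainly at most $\esp{\|Y-Z\|_{E}}$ whenever $Y$ and $Z$ are defined on
the same probability space and have laws $\mu$ and $\nu$.

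When $E$ is the fractional Sobolev space $W_{\eta,p}$, $\mu$ is the law of a
rescaled random walk with $m$ steps and $\nu$ is the Wiener measure, Coutin
and Decreusefond \cite{CD} bounded this distance by a multiple of
$m^{-1/6+\eta/3}\ln m$. The obstacle is that one step $X$ of the walk is not
close to a Gaussian step $G$, so some averaging seems necessary. In
\cite{CD}, both processes are projected on a coarser subdivision, the two
interpolation errors are estimated, and the projections are compared by
Stein's method and Malliavin calculus. Coutin, Decreusefond and Huang
\cite{CDH} shortened the last part by coupling the block sums optimally, see
also \cite{CKD}. Theirs is the simplest approach to the theorem that we know
of. It keeps the projection and the interpolation estimates, with boundary
terms when the subdivisions are not nested, and it takes as an input a central
limit theorem with a rate. One could also start from the Skorokhod embedding,
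but this is a one-dimensional tool, or from the strong approximation theorems
of \cite{KMT,Sak06,Ein}. These are sharper in the uniform norm, and much harder
to prove than the result at hand.

The purpose of this note is to show that it is enough to look at a single
step. Let $R$ be an independent noise of large size $\sigma$. Although $X$
and $G$ are far apart in law, $R+X$ and $R+G$ are close. We can thus write
\begin{equation*}
  R+G+e=X'+R',
\end{equation*}
where $e$ is small and the pair $(X',R')$ has the law of $(X,R)$. The point is
that $R'$ is again a noise, independent of the step $X'$ which has just been
produced, so that it can be used to produce the next one. Starting from
Gaussian steps $G_{i}$ and iterating, we get independent copies $X_{i}$ of $X$
such that
\begin{equation}\label{eq:telescope}
  \sum_{i=1}^{k}(X_{i}-G_{i})=\sum_{i=1}^{k}e_{i}+R_{0}-R_{k}.
\end{equation}
The noises cancel, except for the first and the last. If $R$ has a Laplace
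distribution and $X$ has a third moment, a Taylor expansion of order two shows
that the $e_{i}$ can be chosen to be martingale differences with variance
$O(1/\sigma)$. For $k\le m$, the right-hand side of \eqref{eq:telescope} is
then of order $\sqrt{m/\sigma}+\sigma$, up to a logarithm. Taking
$\sigma=m^{1/3}$ and dividing by $\sqrt m$, we find the rate $m^{-1/6}$.
Besides standard moment inequalities, the only outside result we use is
Strassen's theorem on the convex order, which is purely qualitative.

Several ingredients are borrowed. Smoothing and then matching two moments is
Lindeberg's method \cite{Lin}. Yurinskii \cite{Yur} turned it into a coupling
by means of another theorem of Strassen, and Berkes and Philipp \cite{BP}
built couplings one term after the other. Sakhanenko \cite{Sak88} gave a
simple method for the invariance principle in the same circle of ideas; we
have not compared it with ours in detail. The behaviour of the Laplace density
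under translation is familiar from differential privacy \cite{DMNS}. The
preservation of a product law from input to output is reminiscent of Burke's
theorem \cite{Bur}, and \eqref{eq:telescope} is a martingale--coboundary
decomposition in the sense of Gordin \cite{Gor}. We have not met elsewhere the
convex order comparison of Lemma~\ref{lem:cx}, nor its iteration with a
recycled noise.

Section~\ref{sec:prelim} recalls the spaces and the convex order.
Section~\ref{sec:donsker} describes the coupling and states the results, which
are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Fractional Sobolev spaces}

We denote by $|\cdot|$ the Euclidean norm. For $x:[0,1]\to\R^{d}$, we write
$x_{s,t}=x(t)-x(s)$. The space $W_{\eta,p}$ is the closure of the
$\mathcal C^{1}$ functions for the norm
\begin{equation*}
  \|x\|_{\eta,p}^{p}=\int_{0}^{1}|x(t)|^{p}\dif t
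  +\iint_{[0,1]^{2}}\frac{|x_{s,t}|^{p}}{|t-s|^{1+\eta p}}\dif s\dif t,
\end{equation*}
and $W_{0,\infty}$ is the space of continuous functions with the uniform norm
$\|\cdot\|_{0,\infty}=\|\cdot\|_{\infty}$. The parameters range over
\begin{equation*}
  \Lambda=\{(\eta,p):\ 0<1/p<\eta<1/2\}\cup\{(0,\infty)\}.
\end{equation*}
The condition $\eta<1/2$ is implicit in \cite{CD}: it is the condition for the
standard $d$-dimensional Brownian motion $B$ to belong to $W_{\eta,p}$.

For $1\le k\le m$, let
\begin{equation*}
  h_{k}^{m}(t)=\sqrt m\int_{0}^{t}\car_{[(k-1)/m,\,k/m)}(s)\dif s.
\end{equation*}
The derivatives of these functions are orthonormal in $L^{2}([0,1])$, so that
Bessel's inequality, applied to $\car_{[s,t]}$, gives
\begin{equation}\label{eq:bessel}
  \sum_{k=1}^{m}|h_{k}^{m}(t)-h_{k}^{m}(s)|^{2}\le|t-s|.
\end{equation}
It will be used together with the following form of the
Marcinkiewicz--Zygmund inequality \cite[Section 10.3]{CT}: for
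$2\le p<\infty$ and independent centered random vectors $Y_{k}$ in $\R^{d}$,
\begin{equation}\label{eq:MZ}
  \Bigl\|\sum_{k}Y_{k}\Bigr\|_{L^{p}}^{2}
  \le c_{d,p}\sum_{k}\|Y_{k}\|_{L^{p}}^{2}.
\end{equation}

\subsection{Convex order}

\begin{definition}
For integrable random vectors $U$ and $V$ in $\R^{d}$, we write $U\lecx V$ if
$\esp{\phi(U)}\le\esp{\phi(V)}$ for every convex function $\phi:\R^{d}\to\R$.
\end{definition}
It suffices to check this for smooth convex functions with bounded first and
second derivatives. Indeed, a convex function is an increasing limit of maxima
of finitely many affine functions, and each such maximum is the uniform limit
of its mollifications. The following result is \cite[Theorem 8]{Str}.
\begin{theorem}[Strassen]\label{thm:strassen}
If $U\lecx V$, then $U$ and $V$ can be realized on the same probability space
in such a way that $\esp{V\,|\,U}=U$.
\end{theorem}

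\section{Donsker's theorem in $W_{\eta,p}$}
\label{sec:donsker}

Let $X$ be a centered random vector in $\R^{d}$ whose covariance matrix is the
identity. Given independent copies $X_{1},\dots,X_{m}$ of $X$, the random walk
is
\begin{equation*}
  S^{m}=\sum_{k=1}^{m}X_{k}\,h_{k}^{m}.
\end{equation*}
The coordinates of $X$ need not be independent. The walk of \cite{CD}, which
has one independent variable for each coordinate and each time step, is a
particular case. Note that $\|X\|_{L^{r}}\ge1$ for every $r\ge2$.

For $\sigma\ge1$, let $\nu_{\sigma}$ be the probability measure on $\R^{d}$
with density proportional to $e^{-|x|/\sigma}$. The normalized Brownian
increments
\begin{equation*}
  G_{k}=\sqrt m\ B_{(k-1)/m,\,k/m},\qquad 1\le k\le m,
\end{equation*}
are independent standard Gaussian vectors. We build the walk from them.
\begin{theorem}\label{thm:coupling}
Let $2<r\le3$ and $\sigma\ge1$, and assume that $X\in L^{r}$. On an extension
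of the probability space of $B$, there exist independent copies
$X_{1},\dots,X_{m}$ of $X$ and random vectors $R_{0},\dots,R_{m}$, each of law
$\nu_{\sigma}$, such that the vectors
\begin{equation*}
  e_{k}=X_{k}-G_{k}+R_{k}-R_{k-1},\qquad 1\le k\le m,
\end{equation*}
are martingale differences and satisfy
\begin{equation*}
  \esp{|e_{k}|^{2}}\le c\,\esp{|X|^{r}}\,\sigma^{2-r},
\end{equation*}
where $c$ depends only on $d$.
\end{theorem}
For this coupling, we write
\begin{equation}\label{eq:dec}
  S^{m}-B=M+Q,\qquad\text{where } M=\sum_{k=1}^{m}e_{k}\,h_{k}^{m}.
\end{equation}
The term $M$ is an interpolated martingale with a small variance. The
remainder $Q$ is uniformly small, since by \eqref{eq:telescope} it is equal to
$(R_{0}-R_{k})/\sqrt m$ at time $k/m$. Estimating these two terms leads to the
main result.
\begin{theorem}\label{thm:main}
Let $(\eta,p)\in\Lambda$. Set $q=p$ if $p<\infty$ and $q=3$ if $p=\infty$, and
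assume that $X\in L^{q}$. For every $m\ge2$, there is a coupling of $S^{m}$
and $B$ for which
\begin{equation*}
  \sup_{f\in\Lip_{1}(W_{\eta,p})}\Bigl(\esp{f(S^{m})}-\esp{f(B)}\Bigr)
  \le\esp{\|S^{m}-B\|_{\eta,p}}
  \le c\,\|X\|_{L^{q}}\ m^{-\frac16+\frac\eta3}\,\ln m,
\end{equation*}
where $c$ depends only on $d$, $\eta$ and $p$.
\end{theorem}
Since $1\le\|X\|_{L^{q}}\le\|X\|_{L^{p}}\le\|X\|_{L^{p}}^{p}$, this contains
\cite[Theorem 3.4]{CD}. It includes the range $2<p<3$, whereas the Stein
estimate of \cite{CD} assumes $p\ge3$. When $p$ is finite, the logarithm can
be dropped, see Remark~\ref{rem:log}.

We also recover the application to the local time at $0$ given in
\cite[Corollary 3.5]{CD}. For $d=1$, let
$\ell(x)(t)=\sup_{s\le t}\max(0,-x(s))$. The map $\ell$ is $1$-Lipschitz from
$W_{0,\infty}$ to itself, so the case $(\eta,p)=(0,\infty)$ of
Theorem~\ref{thm:main} applies to $f\circ\ell$.
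\begin{corollary}
If $d=1$ and $X\in L^{3}$, then for every $m\ge2$,
\begin{equation*}
  \sup_{f\in\Lip_{1}(W_{0,\infty})}
  \Bigl(\esp{f(\ell(S^{m}))}-\esp{f(\ell(B))}\Bigr)
  \le c\,\|X\|_{L^{3}}\ m^{-\frac16}\,\ln m.
\end{equation*}
\end{corollary}

\section{Proofs}
\label{sec:proofs}

The letter $c$ stands for constants which depend only on $d$ in
Section~\ref{sec:coupling}, and only on $(d,\eta,p)$ in
Section~\ref{sec:paths}.

\subsection{The coupling}
\label{sec:coupling}

Let $r$ and $\sigma$ be as in Theorem~\ref{thm:coupling}. Let $R$ have law
$\nu_{\sigma}$ and let $G$ be a standard Gaussian vector, with $R$, $G$ and
$X$ independent.
\begin{lemma}\label{lem:cx}
There exists $\lambda\in[0,1]$ such that
\begin{equation*}
  R+\lambda G\lecx R+X\qquad\text{and}\qquad
  1-\lambda\le c\,\esp{|X|^{r}}\,\sigma^{2-r}.
\end{equation*}
\end{lemma}
\begin{proof}
Set
\begin{equation*}
  a=\sigma^{2-r}\,\esp{|X|^{r}},\qquad
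  b=\sigma^{-1}\,\esp{|G|^{2}e^{|G|}},\qquad
  \lambda=\max(0,1-a-b).
\end{equation*}
Since $\sigma^{-1}\le\sigma^{2-r}\le a$, we have $1-\lambda\le a+b\le ca$. If
$\lambda=0$, the comparison is Jensen's inequality, so we assume that
$\lambda=1-a-b$.

Let $\phi$ be smooth and convex, with bounded first and second derivatives.
Put $\psi(x)=\esp{\phi(R+x)}$ and $H=\nabla^{2}\psi(0)$. The ratio of the
densities of $R+y$ and $R$ lies between $e^{-|y|/\sigma}$ and
$e^{|y|/\sigma}$. As $\nabla^{2}\phi\ge0$, it follows that, in the sense of
quadratic forms,
\begin{equation*}
  0\le e^{-|y|/\sigma}H\le\nabla^{2}\psi(y)\le e^{|y|/\sigma}H.
\end{equation*}
By the Taylor formula,
\begin{equation*}
  e^{-|x|/\sigma}\langle Hx,x\rangle
  \le2\bigl(\psi(x)-\psi(0)-\langle\nabla\psi(0),x\rangle\bigr)
  \le e^{|x|/\sigma}\langle Hx,x\rangle.
\end{equation*}
Take $x=X$ in the first inequality and $x=\lambda G$ in the second one. Both
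$X$ and $G$ are centered, and
$\esp{\langle HX,X\rangle}=\esp{\langle HG,G\rangle}=\tr H$. Moreover
$\langle Hx,x\rangle\le|x|^{2}\tr H$ and, for $u\ge0$, we have
$e^{-u}\ge1-u^{r-2}$ and $e^{u/\sigma}\le1+e^{u}/\sigma$. Hence
\begin{align*}
  2\bigl(\esp{\psi(X)}-\psi(0)\bigr)&\ge(1-a)\tr H,\\
  2\bigl(\esp{\psi(\lambda G)}-\psi(0)\bigr)&\le\lambda^{2}(1+b)\tr H.
\end{align*}
Since $\lambda^{2}(1+b)\le\lambda+b=1-a$, we obtain
$\esp{\psi(\lambda G)}\le\esp{\psi(X)}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
We first construct one step. Let $U=R+\lambda G$. By Lemma~\ref{lem:cx} and
Theorem~\ref{thm:strassen}, given $(R,G)$ we can draw a vector $V$, with a
conditional law depending only on $U$, such that $V$ has the law of $R+X$ and
$\esp{V\,|\,R,G}=U$. Given $V=v$, draw $(X',R')$ according to the conditional
law of $(X,R)$ given $X+R=v$. Then $(X',R')$ has the law of $(X,R)$, and
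$X'+R'=V$. The error
\begin{equation*}
  e=X'+R'-R-G=(V-U)-(1-\lambda)G
\end{equation*}
satisfies $\esp{e\,|\,R}=0$. As $V-U$ is orthogonal to $U$ and to $G$,
\begin{equation}\label{eq:var}
  \begin{aligned}
  \esp{|e|^{2}}&=\esp{|V|^{2}}-\esp{|U|^{2}}+d(1-\lambda)^{2}\\
  &=d(1-\lambda^{2})+d(1-\lambda)^{2}=2d(1-\lambda).
  \end{aligned}
\end{equation}
As usual \cite[Lemma 3.22]{Kal}, these draws can be written
$(X',R')=\Phi(R,G,\xi)$, where $\Phi$ is measurable and $\xi$ is uniform on
$[0,1]$ and independent of $(R,G)$.

Now take $R_{0}$ of law $\nu_{\sigma}$ and $\xi_{1},\dots,\xi_{m}$ uniform,
independent of each other and of $B$, and define
\begin{equation*}
  (X_{k},R_{k})=\Phi(R_{k-1},G_{k},\xi_{k}),\qquad
  \mathcal F_{k}=\sigma(R_{0},G_{1},\xi_{1},\dots,G_{k},\xi_{k}).
\end{equation*}
Suppose that $X_{1},\dots,X_{k-1},R_{k-1}$ are independent and have the
required laws, which is true for $k=1$. They are
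$\mathcal F_{k-1}$-measurable, and $(G_{k},\xi_{k})$ is independent of
$\mathcal F_{k-1}$. Thus $(R_{k-1},G_{k},\xi_{k})$ has the law of $(R,G,\xi)$
and is independent of $(X_{1},\dots,X_{k-1})$. It follows that
$X_{1},\dots,X_{k},R_{k}$ are independent and have the required laws, and the
induction goes on. Finally, $e_{k}$ is a function of
$(R_{k-1},G_{k},\xi_{k})$ and $(e_{k},R_{k-1})$ has the law of $(e,R)$. So
$\esp{e_{k}\,|\,\mathcal F_{k-1}}=\esp{e_{k}\,|\,R_{k-1}}=0$, and the variance
bound follows from \eqref{eq:var} and Lemma~\ref{lem:cx}.
\end{proof}

\subsection{Sample-path estimates}
\label{sec:paths}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality holds for any coupling. For the second one, set
\begin{equation*}
  K=\|X\|_{L^{q}},\qquad\delta=m^{-1/3},\qquad
  \varepsilon=K\delta^{1/2-1/p},
\end{equation*}
so that the bound to be proved is $cK\delta^{1/2-\eta}\ln m$. We apply
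Theorem~\ref{thm:coupling} with
\begin{equation*}
  r=3-2/p,\qquad\sigma=Km^{1/3}.
\end{equation*}
We have $2<r\le q$, because $p>2$ and, for finite $p$,
$p-r=(p-1)(p-2)/p$. Hence
$\esp{|e_{k}|^{2}}\le cK^{r}\sigma^{2-r}=c\,\varepsilon^{2}$. Let $M$ and $Q$
be defined by \eqref{eq:dec}.

\emph{Uniform norm.} The $e_{k}$ are orthogonal, so \eqref{eq:bessel} and
Doob's inequality give
\begin{equation}\label{eq:M}
  \esp{|M_{s,t}|^{2}}\le c\,\varepsilon^{2}|t-s|,\qquad
  \esp{\|M\|_{\infty}}\le c\,\varepsilon.
\end{equation}
On $I_{k}=[(k-1)/m,k/m]$, the function $Q+B$ is affine. Since
$\sqrt m\,Q(k/m)=R_{0}-R_{k}$, we have for $t\in I_{k}$
\begin{equation}\label{eq:Qt}
  \sqrt m\,|Q(t)|\le|R_{0}|+|R_{k-1}|+|R_{k}|+2\omega_{k},\qquad
  \omega_{k}=\sqrt m\,\sup_{s\in I_{k}}|B_{(k-1)/m,\,s}|.
\end{equation}
Each $\omega_{k}$ has the law of $\|B\|_{\infty}$, and
$\esp{e^{|R_{k}|/(2\sigma)}}=2^{d}$ by scaling. Using Jensen's inequality and
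bounding a maximum by a sum, we get
\begin{equation*}
  \esp{\max_{k}\omega_{k}}\le\bigl(m\,\esp{\omega_{1}^{3}}\bigr)^{1/3}
  \le c\,\sigma,\qquad
  \esp{\max_{k}|R_{k}|}\le2\sigma\ln\bigl(2^{d}(m+1)\bigr).
\end{equation*}
As $\sigma/\sqrt m=K\delta^{1/2}$, it follows that
\begin{equation}\label{eq:Q}
  \esp{\|Q\|_{\infty}}\le cK\delta^{1/2}\ln m.
\end{equation}
If $p=\infty$, then $\varepsilon=K\delta^{1/2}$, and the theorem follows from
\eqref{eq:M} and \eqref{eq:Q}.

\emph{Sobolev norm.} Let $p<\infty$. Denote by $[x]_{\near}^{p}$ and
$[x]_{\far}^{p}$ the parts of the double integral in $\|x\|_{\eta,p}^{p}$
where $|t-s|\le\delta$ and $|t-s|>\delta$ respectively. Then
\begin{equation}\label{eq:split}
  \|S^{m}-B\|_{\eta,p}\le\|M+Q\|_{L^{p}([0,1])}
  +[S^{m}-B]_{\near}+[Q]_{\far}+[M]_{\far}.
\end{equation}
We show that each of the four terms has expectation at most
$cK\delta^{1/2-\eta}\ln m$. For the first one, this follows from \eqref{eq:M}
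and \eqref{eq:Q}, since $\eta>1/p$. For the second one, \eqref{eq:bessel} and
\eqref{eq:MZ} give
$\|S^{m}_{s,t}\|_{L^{p}}+\|B_{s,t}\|_{L^{p}}\le cK|t-s|^{1/2}$. Since
$\eta<1/2$,
\begin{equation*}
  \esp{[S^{m}-B]_{\near}^{p}}\le cK^{p}\int_{0}^{\delta}u^{p/2-1-\eta p}\dif u
  \le c\,\bigl(K\delta^{1/2-\eta}\bigr)^{p}.
\end{equation*}
The third one is handled by \eqref{eq:Q}, because
\begin{equation*}
  [Q]_{\far}\le2\|Q\|_{\infty}
  \Bigl(2\int_{\delta}^{\infty}u^{-1-\eta p}\dif u\Bigr)^{1/p}
  =c\,\delta^{-\eta}\|Q\|_{\infty}.
\end{equation*}
For the last one, we write $[M]_{\far}^{p}\le(2\|M\|_{\infty})^{p-2}J$, where
\begin{equation*}
  J=\iint_{|t-s|>\delta}\frac{|M_{s,t}|^{2}}{|t-s|^{1+\eta p}}\dif s\dif t.
\end{equation*}
By \eqref{eq:M} and since $\eta p>1$, we have
$\esp{J}\le c\,\varepsilon^{2}\int_{\delta}^{\infty}u^{-\eta p}\dif u
\le c\,\varepsilon^{2}\delta^{1-\eta p}$. H\"older's inequality then yields
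\begin{equation*}
  \esp{[M]_{\far}}\le\bigl(2\,\esp{\|M\|_{\infty}}\bigr)^{1-2/p}\,\esp{J}^{1/p}
  \le c\,\varepsilon\,\delta^{1/p-\eta}=cK\delta^{1/2-\eta}.\qedhere
\end{equation*}
\end{proof}

\begin{remark}\label{rem:log}
The logarithm comes only from \eqref{eq:Q}. For $p<\infty$, inequality
\eqref{eq:Qt} gives $\esp{|Q(t)|^{p}}\le c\,(K\delta^{1/2})^{p}$ for each $t$.
Using this under the integrals which define $\|Q\|_{L^{p}([0,1])}$ and
$[Q]_{\far}$, we deduce from \eqref{eq:split} that
\begin{equation*}
  \esp{\|S^{m}-B\|_{\eta,p}}\le c\,\|X\|_{L^{p}}\ m^{-\frac16+\frac\eta3}.
\end{equation*}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP} I.~Berkes and W.~Philipp, \emph{Approximation theorems for
independent and weakly dependent random vectors}, Ann. Probab. \textbf{7}
(1979), 29--54.

\bibitem{Bur} P.~J. Burke, \emph{The output of a queuing system}, Operations
Res. \textbf{4} (1956), 699--704.

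\bibitem{CT} Y.~S. Chow and H.~Teicher, \emph{Probability theory: independence,
interchangeability, martingales}, 3rd ed., Springer, 1997.

\bibitem{CKD} L.~Coutin, S.~Darou Kebe and L.~Decreusefond, \emph{Stein's
functional method for weakly dependent random variables}, arXiv:2609.24704
(2026).

\bibitem{CD} L.~Coutin and L.~Decreusefond, \emph{Donsker's theorem in
Wasserstein-1 distance}, Electron. Commun. Probab. \textbf{25} (2020).
Statement numbers refer to arXiv:1904.07045.

\bibitem{CDH} L.~Coutin, L.~Decreusefond and L.~Huang, \emph{Rate of
convergence in the functional central limit theorem for stable processes},
arXiv:2401.16834 (2024).

\bibitem{DMNS} C.~Dwork, F.~McSherry, K.~Nissim and A.~Smith, \emph{Calibrating
noise to sensitivity in private data analysis}, Theory of Cryptography, Lecture
Notes in Comput. Sci. 3876, Springer, 2006, 265--284.

\bibitem{Ein} U.~Einmahl, \emph{Strong invariance principles for partial sums
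of independent random vectors}, Ann. Probab. \textbf{15} (1987), 1419--1440.

\bibitem{Gor} M.~I. Gordin, \emph{The central limit theorem for stationary
processes}, Soviet Math. Dokl. \textbf{10} (1969), 1174--1176.

\bibitem{Kal} O.~Kallenberg, \emph{Foundations of modern probability}, 2nd ed.,
Springer, 2002.

\bibitem{KMT} J.~Koml\'os, P.~Major and G.~Tusn\'ady, \emph{An approximation of
partial sums of independent RV's, and the sample DF. II}, Z. Wahrsch. Verw.
Gebiete \textbf{34} (1976), 33--58.

\bibitem{Lin} J.~W. Lindeberg, \emph{Eine neue Herleitung des
Exponentialgesetzes in der Wahrscheinlichkeitsrechnung}, Math. Z. \textbf{15}
(1922), 211--225.

\bibitem{Sak88} A.~I. Sakhanenko, \emph{Simple method of obtaining estimates in
the invariance principle}, Probability Theory and Mathematical Statistics
(Kyoto, 1986), Lecture Notes in Math. 1299, Springer, 1988, 430--443.

\bibitem{Sak06} A.~I. Sakhanenko, \emph{Estimates in the invariance principle
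in terms of truncated power moments}, Siberian Math. J. \textbf{47} (2006),
1113--1127.

\bibitem{Str} V.~Strassen, \emph{The existence of probability measures with
given marginals}, Ann. Math. Statist. \textbf{36} (1965), 423--439.

\bibitem{Yur} V.~V. Yurinskii, \emph{On the error of the Gaussian approximation
for convolutions}, Theory Probab. Appl. \textbf{22} (1977), 236--247.

\end{thebibliography}

\end{document}
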